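# Quadratic Chance Constraints Under Gaussian Uncertainty: Convex Capacity Regions with Bounded Loss in Risk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many reliability requirements ask that a quadratic function of Gaussian noise exceed a threshold with probability at most $p$. Such chance constraints are nonconvex, and their usual tractable substitutes can be more conservative than required by an unbounded factor in probability. We use large deviations to remove this defect. We give a variational formula that determines the tail of every Gaussian quadratic form up to an absolute constant. It yields a convex capacity region and a polynomial-time algorithm that lose only an absolute constant factor in risk, in all dimensions and for all $p$. Some constant loss is unavoidable unless P = NP. For forms that are convex in the noise, we reduce the loss to $1+O(1/\log(1/p))$, and we show that no convex region achieves a better order.

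## I. Introduction

Engineered systems are often operated against a probabilistic reliability target, and in several important cases the quantity to be kept in check is quadratic in the noise. Examples are the squared apparent power on a transmission line [2], the interference balance of a wireless link with imperfect channel knowledge [3], and the delta–gamma loss of an option portfolio [4]. The risk of one fixed design can be evaluated by classical methods [5]. Optimizing over designs is harder, because the designs that meet the target need not form a convex set.

The standard remedy is a *safe convex approximation* [6], [7], that is, a convex set of designs that all meet the target $p$. We say that it has *loss* $\kappa$ if it contains every design whose risk is at most $p/\kappa$. Linear Gaussian constraints need no loss. Two-sided linear constraints are convex too, and have accurate conic approximations [2]. For quadratic constraints, Lubin, Bienstock and Vielma [2] exhibit nonconvexity and call for tractable convex approximations. Several are available [2], [3], [7], [8], but to our knowledge none comes with a loss bounded independently of $p$ and of the dimension. It has remained open whether such a bound is possible.

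We settle this question and determine the order of the best loss.

- For arbitrary quadratic forms, an explicit convex region and a deterministic polynomial-time algorithm have loss at most an absolute constant (Theorem III.2). There is a constant $\kappa_0>1$ below which the problem is NP-hard, for every fixed $p\le 1/2$ (Proposition V.2).
- For forms that are convex in the noise, a convex region and a randomized polynomial-time algorithm have loss $1+O(1/\log(1/p))$ (Theorem IV.1). This order is optimal among convex regions (Proposition V.1).

Our starting point is an idea of Nesti, Nair and Zwart [1]. They define the capacity region of a power grid by requiring the large deviations decay rate of an overload to exceed a budget. A design is then admissible exactly when *every noise scenario whose action is within the budget is harmless*, and convexity follows from this description. Their region is accurate on the logarithmic scale as the noise vanishes. We keep the construction and change two ingredients. A scenario becomes a Gaussian law for the noise, and its action becomes its relative entropy plus a logarithmic correction. With these changes the decay rate determines the risk up to an absolute constant, and no limit is taken (Theorem III.1).

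Several lines of work are close to ours. The Bernstein and conditional value-at-risk (CVaR) approximations are due to Nemirovski and Shapiro [6], the latter building on [9]. Tong, Subramanyam and Rao [10] add prefactors to large deviations constraints, with guarantees of exactness that are asymptotic. Blanchet, Jorritsma and Zwart [11] and Deo and Murthy [12] analyze optimal values as $p\to0$ in fixed dimension. Among the open directions in [11] are constraints that are not bilinear, growing dimension, and algorithms that are near-optimal at a fixed $p$.

On the probabilistic side, our correction is the prefactor of Bahadur and Rao [13], whose nonasymptotic role for sums was studied by Talagrand [14]. Latała [15] gave two-sided tail bounds for Gaussian chaoses, with constants in the exponent. Recent anti-concentration bounds for quadratic forms appear in [16]. The factor $e$ that converts quantile levels into CVaR levels for exponential-type tails was identified by Li and Wang [17]. What we add is uniformity over all quadratic forms, together with a comparison between scenarios (Lemma III.2) that makes the prefactor compatible with convexity.

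Section II sets up the model. Sections III and IV construct the two families of capacity regions, Section V contains the lower bounds, and Section VI concludes. All proofs are in the Appendix.

## II. System Model

### A. Quadratic overload events

The noise $\xi\in\mathbb R^n$ has law $\gamma=N(0,\mathrm{Id})$. Other Gaussian laws reduce to this one by an affine substitution. A design $x\in\mathbb R^k$ is overloaded when $Z_x(\xi)>0$, where
$$Z_x(\xi)=\xi^\top Q(x)\xi+2\beta(x)^\top\xi+z(x)$$
and $Q(x)$ is symmetric. Throughout, we assume that $x\mapsto Z_x(\xi)$ is convex for each $\xi$. This holds if $Q,\beta,z$ are affine in $x$, and also for $Z_x=|A(x)\xi+b(x)|^2-u(x)$ with $A,b,u$ affine.

We call $Z_x$ a *convex form* if $Q(x)\succeq0$, and we drop the subscript when $x$ is fixed. The letters $c,C$ denote positive absolute constants that may change from line to line.

### B. Safe regions and their loss

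For $0<p\le1/2$, let $\mathcal F_p=\{x:\mathbb P(Z_x>0)\le p\}$. A convex set $\mathcal R$ has loss $\kappa$ if
$$\mathcal F_{p/\kappa}\subseteq\mathcal R\subseteq\mathcal F_p .$$

The associated optimization problem, with $M$ individual chance constraints, is
$$\min\{f^\top x:\ x\in\mathcal X,\ \ \mathbb P(Z^j_x>0)\le p_j,\ \ j=1,\dots,M\}.\tag{2.1}$$
An algorithm has loss $\kappa$ if, given a tolerance $\eta>0$, it returns a feasible point of (2.1) whose cost is at most $\eta$ above the optimal value for the targets $p_j/\kappa$.

We make the usual assumptions of the ellipsoid method [18]:

- The set $\mathcal X$ is convex, lies in a given ball of radius $R$, and has a polynomial-time separation oracle.
- The feasible set for the targets $p_j/\kappa$ contains a ball of radius $r$.
- The coefficients of $Z^j_x$ can be computed in polynomial time. So can a subgradient of $x\mapsto\mathbb E_\nu Z^j_x$ when $\nu$ is Gaussian or a point mass.

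Time is counted in real arithmetic operations, including $\exp$, $\log$ and square roots. *Polynomial* refers to $k$, $n$, $M$, $\log(1/p_j)$ and $\log(R|f|/(r\eta))$.

### C. Gaussian scenarios and their action

A *scenario* is a law $\nu=N(m,\Sigma)$ with $\Sigma\succ0$. Let $\ell_\nu=\log(d\nu/d\gamma)$. Writing $\xi=m+\Sigma^{1/2}\zeta$, with $\zeta$ standard under $\nu$, gives
$$\ell_\nu=\tfrac12\zeta^\top(\Sigma-\mathrm{Id})\zeta+m^\top\Sigma^{1/2}\zeta+\text{const}.\tag{2.2}$$
The mean and variance of $\ell_\nu$ under $\nu$ are therefore
$$D(\nu)=\tfrac12\big(\operatorname{tr}\Sigma-n-\log\det\Sigma+|m|^2\big),\qquad s(\nu)^2=\tfrac12\|\Sigma-\mathrm{Id}\|_F^2+m^\top\Sigma m .$$
We define the *action* of the scenario as
$$\mathcal I(\nu)=D(\nu)+\log\big(1+s(\nu)\big).\tag{2.3}$$

Each nonconstant form $Z$ singles out a curve of scenarios. Let $K(\theta)=\log\mathbb E e^{\theta Z}$, and let $[0,\theta_{\max})$ be the set of $\theta\ge0$ with $\mathrm{Id}-2\theta Q\succ0$. The exponential tilt $d\nu_\theta=e^{\theta Z-K(\theta)}d\gamma$ is
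$$\nu_\theta=N(2\theta\Sigma_\theta\beta,\ \Sigma_\theta),\qquad\Sigma_\theta=(\mathrm{Id}-2\theta Q)^{-1}.$$
It satisfies
$$\mathbb E_{\nu_\theta}Z=K'(\theta),\qquad D(\nu_\theta)=\int_0^\theta uK''(u)\,du,\qquad s(\nu_\theta)=\theta\sqrt{K''(\theta)}.\tag{2.4}$$
As $\theta$ runs through $[0,\theta_{\max})$, the mean $K'(\theta)$ increases continuously from $\mathbb EZ$ to $\sup Z$.

## III. Capacity Regions for General Quadratic Overloads

We first express the risk through a variational problem over scenarios. We then define the capacity region, and illustrate it on three explicit cases.

### A. Large deviations results

Along the curve of tilts, the action gives the tail probability up to constants.

**Lemma III.1.** *For every nonconstant quadratic form $Z$ and every $\theta\in[0,\theta_{\max})$,*
$$c\,e^{-\mathcal I(\nu_\theta)}\le\mathbb P\big(Z>K'(\theta)\big)\le C\,e^{-\mathcal I(\nu_\theta)} .$$

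This does not yet give a convex region, since the curve depends on the design. We need to know that scenarios off the curve cannot cause an overload much more cheaply. For $D$ this is Csiszár's projection identity [19]. The next lemma shows that the property survives the correction in (2.3).

**Lemma III.2.** *If two scenarios satisfy $\mathbb E_\nu\ell_{\nu'}\ge D(\nu')$, then $\mathcal I(\nu')\le\mathcal I(\nu)+C$.*

Define the *decay rate* of the overload as
$$\mathcal I^*(Z)=\inf\{\mathcal I(\nu):\ \nu\text{ a scenario with }\mathbb E_\nu Z>0\},$$
with $\inf\emptyset=\infty$.

**Theorem III.1.** *There are absolute constants $c_1,C_1>0$ such that, for every $n$ and every polynomial $Z$ of degree at most two on $\mathbb R^n$,*
$$c_1e^{-\mathcal I^*(Z)}\le\mathbb P(Z>0)\le C_1e^{-\mathcal I^*(Z)} .$$

We take $C_1\ge e$, and large enough to serve as the upper constant in Lemma III.1.

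### B. Capacity region based on the decay rate

Fix the budget $b=\log(eC_1/p)$. In analogy with [1], set
$$\mathcal R_p=\{x:\mathcal I^*(Z_x)\ge b\}=\bigcap_{\nu:\ \mathcal I(\nu)<b}\{x:\mathbb E_\nu Z_x\le0\}.\tag{3.1}$$

**Theorem III.2.** *The region $\mathcal R_p$ is convex and has loss $\kappa=eC_1/c_1$. Problem (2.1) admits a deterministic polynomial-time algorithm with the same loss.*

Three features of this result deserve mention.

(i) The form may be indefinite, and the loss does not depend on $n$, $k$, $M$ or $p$.

(ii) The algorithm needs no integration and no sampling. At a trial design it finds a tilt whose action lies in $[b-1,b)$ and checks the sign of $\mathbb E_{\nu_\theta}Z_x$. A nonpositive sign certifies safety, and a positive sign gives a violated constraint in (3.1).

(iii) Scenarios must be laws rather than points. Requiring safety only at the points with $|\xi|^2/2<\log(1/p)$ admits $Z=|\xi|^2-2\log(1/p)$, whose risk tends to one as $n\to\infty$.

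### C. Explicit computations for three model cases

In the table, $n=1$, $P=\mathbb P(Z>0)$, and $\nu_\theta$ is the tilt under which $Z$ has mean zero.

| $Z$ | $\nu_\theta$ | $s(\nu_\theta)$ as $P\to0$ | $\lim Pe^{\mathcal I(\nu_\theta)}$ |
|---|---|---|---|
| $\xi-t$ | $N(t,1)$ | $\sim\sqrt{2\log(1/P)}$ | $(2\pi)^{-1/2}\approx0.40$ |
| $\xi^2-t$ | $N(0,t)$ | $\sim\sqrt2\,\log(1/P)$ | $(\pi e)^{-1/2}\approx0.34$ |
| $t-\xi^2$ | $N(0,t)$ | $\to1/\sqrt2$ | $(1+\sqrt2)(\pi e)^{-1/2}\approx0.83$ |

The Bernstein approximation [6] compares $D(\nu_\theta)$ with $\log(1/p)$, so it misses the factor $1+s$. By the second row, its loss is at least of order $\log(1/p)$. By the third row, lowering its budget by more than a constant makes it unsafe. The same lower bound on the loss applies to every restriction derived from a Chernoff bound, such as the Bernstein-type inequality used in [3].

## IV. Capacity Regions Based on Conditional Value-at-Risk

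A different family of scenarios gives sharper constants. For $0<\alpha<1$, recall from [9] that
$$\mathrm{CVaR}_\alpha(Z)=\min_t\Big\{t+\tfrac1\alpha\mathbb E(Z-t)_+\Big\}=\max\Big\{\mathbb E_\nu Z:\ \tfrac{d\nu}{d\gamma}\le\tfrac1\alpha\Big\},\tag{4.1}$$
where the maximum is over probability measures. If $\mathbb P(Z>t)=\alpha$, this value is $\mathbb E[Z\mid Z>t]$. The region
$$\mathcal C_\alpha=\{x:\mathrm{CVaR}_\alpha(Z_x)\le0\}$$
is again an intersection over scenarios. It is convex, and it lies in $\mathcal F_\alpha$ [6]. Our estimates bound how conservative it is.

### A. General and Hermitian forms

**Proposition IV.1.**

*(a) Every nonconstant quadratic form satisfies $\mathbb P(Z>\mathrm{CVaR}_\alpha(Z))\ge c\alpha$. Hence $\mathcal C_p$ has loss at most an absolute constant.*

*(b) Suppose that $\xi$ is a standard circular complex Gaussian vector and $Z_x=\xi^*Q(x)\xi+2\operatorname{Re}(\beta(x)^*\xi)+z(x)$, with $Q(x)$ Hermitian. Then $\mathcal C_\alpha$ with $\alpha=p/(1-1/e)$ has loss $e-1<1.72$.*

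Part (b) is the setting of the outage constraints in [3]. It follows directly from classical facts on log-concavity.

### B. Convex forms

For a convex form, the overshoot beyond a high level is almost exponential, uniformly over the coefficients and the dimension.

**Lemma IV.1.** *For every nonconstant convex form and every $\alpha\le c$,*
$$\Big|\frac{\mathbb P(Z>\mathrm{CVaR}_\alpha(Z))}{\alpha}-\frac1e\Big|\le\frac{C}{\log(1/\alpha)} .$$

We may therefore raise the CVaR level almost to $ep$ and remain safe.

**Theorem IV.1.** *There are absolute constants $p_0,C_2>0$ with the following property. Suppose that all $Z_x$ are convex forms and $p\le p_0$, and let $\alpha=ep\,(1-C_2/\log(1/p))$. Then $\mathcal C_\alpha$ has loss $1+O(1/\log(1/p))$.*

*For such forms and targets $p_j\le p_0$, problem (2.1) admits a randomized polynomial-time algorithm with loss $1+O(1/\log(1/\max_jp_j))$ and success probability at least $0.99$.*

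This covers the apparent power constraint of [2], and more generally Euclidean norm constraints in any dimension.

## V. Lower Bounds on the Loss

The rate in Theorem IV.1 cannot be improved by choosing another convex region.

**Proposition V.1.** *For every sufficiently small $p$, there is a family of convex forms with $k=1$ and $n=2$ for which every convex region has loss at least $1+c/\log(1/p)$.*

A single negative eigenvalue keeps the loss away from one, however small $p$ is.

**Proposition V.2.** *There is an absolute constant $\kappa_0>1$ such that the following holds for every fixed $p\in(0,1/2]$. Given $Z_x$ affine in $x$, with $Q$ constant and of rank one, it is NP-hard to distinguish between two cases:*

- *some $x\in[-1,1]^k$ has risk at most $p/\kappa_0$;*
- *every $x\in[-1,1]^k$ has risk above $p$.*

*Moreover, there is such a family for which every convex region has loss at least $\kappa_0$.*

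## VI. Concluding Remarks

We have shown that Gaussian quadratic chance constraints can be replaced by convex constraints, and optimized over in polynomial time, at the price of a bounded factor in risk. The factor stays above one for indefinite forms. For convex forms, the best factor attainable by a convex region is $1+\Theta(1/\log(1/p))$.

Our absolute constants are effective, but we have not optimized them, and the values given by the proofs are far too large for direct use. Section III-C suggests that the true constants are modest, and finding them is a natural next step. We also leave open whether the loss for Hermitian forms tends to one as $p\to0$, and whether algorithms can beat convex regions for convex forms.

## Appendix

We use four known inequalities. Here $\zeta$ is standard Gaussian, $W\ne0$ is a polynomial of degree at most two, $F$ is bounded and locally Lipschitz, and $A$ is closed.

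- **(G1)** $\|W\|_q\le(q-1)\|W\|_2$ for $q\ge2$ [20].
- **(G2)** $\mathbb E|F-\mathbb EF|\le\sqrt{\pi/2}\;\mathbb E|\nabla F|$ [21].
- **(G3)** $\mathbb E\exp(\operatorname{dist}(\zeta,A)^2/4)\le1/\mathbb P(\zeta\in A)$ [22].
- **(G4)** $\mathbb P(|W|\le u\|W\|_2)\le C\sqrt u$ for $u>0$ [23].

Bounding densities by Gaussian integration by parts, as we do next, is a standard device [24].

**Lemma A.1.** *Let $W$ be a quadratic polynomial in $\zeta$ with mean $0$ and variance $1$, and let $a=1/36$.*

*(a) Both $\mathbb P(W>a)$ and $\mathbb P(W<-a)$ are at least $a^2$.*

*(b) If $-a\le y<y+h\le a$, then $\mathbb P(y<W<y+h)\ge ch$.*

*(c) If $0<h\le1$ and $\nabla^2W\succeq-h\,\mathrm{Id}$, then $\mathbb P(y<W\le y+h)\le Ch$ for all $y\ge0$.*

*(d) If $W$ is convex, it has a density $g$ on $(-a/2,\infty)$ with $g(0)\ge c$ and $|g|,|g'|,|g''|\le C$.*

*Proof.* Write $V=\nabla W=H\zeta+v_0$ and $\mathcal LW=\operatorname{tr}H-\zeta\cdot V$. Since $\frac12\|H\|_F^2+|v_0|^2=1$, we have
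$$\|H\|\le\sqrt2,\qquad|v_0|\le1,\qquad\mathbb E|V|^2\le2,\qquad\mathbb E(\mathcal LW)^2\le4 .$$
With $\operatorname{div}_\gamma U=\operatorname{div}U-\zeta\cdot U$, integration by parts reads $\mathbb E[\nabla F\cdot U]=-\mathbb E[F\operatorname{div}_\gamma U]$. In (b) and (c), let $F=\min\{(W-y)_+,h\}$ and $E=\{y<W<y+h\}$. The law of $W$ has no atoms, and $\nabla F=V\mathbf 1_E$ almost surely.

(a) By (G1), $\mathbb EW^4\le81$. Hölder's inequality gives $\mathbb E|W|\ge1/9$, so $\mathbb EW_+\ge2a$. On the other hand, $\mathbb EW_+\le a+\mathbb P(W>a)^{1/2}$. The same argument applies to $-W$.

(b) By (a), $F$ takes each of the values $0$ and $h$ with probability at least $a^2$. Thus (G2) gives $\mathbb E|\nabla F|\ge ch$. Also
$$\mathbb E|\nabla F|^2=\mathbb E[\nabla F\cdot V]=-\mathbb E[F\,\mathcal LW]\le2h .$$
By Cauchy–Schwarz, $c^2h^2\le 2h\,\mathbb P(E)$.

(c) Let $d$ be the distance from $\zeta$ to $\{W\le-a\}$. By (a) and (G3), $\mathbb Ee^{d^2/4}\le a^{-2}$. Taylor's formula towards the nearest point of this set gives
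$$|V|\,d\ge a/2-hd^2/2\qquad\text{on }\{W\ge-a/2\}.\tag{A.1}$$
Put $G=|V|^2+h^2$. On $\{W\ge0\}$, (A.1) implies $G^{-1}\le Cd^2+h^{-2}\mathbf 1\{d^2>a/(2h)\}$. Hence
$$\mathbb E[G^{-2};W\ge0]\le C+Ch^{-4}e^{-a/(8h)}\le C .$$
The field $U=V/G$ satisfies $|\operatorname{div}_\gamma U|\le(|\mathcal LW|+2\|H\|)/G$. Since $0\le F\le h\mathbf 1\{W\ge0\}$, Cauchy–Schwarz gives
$$\tfrac12\mathbb P(E,\ |V|\ge h)\le\mathbb E[\nabla F\cdot U]=-\mathbb E[F\operatorname{div}_\gamma U]\le Ch .$$
Finally, Markov's inequality for $G^{-2}$ gives $\mathbb P(W\ge0,\ |V|<h)\le Ch^4$.

(d) Now (A.1) holds with $h=0$. So on $\{W\ge-a/2\}$, the function $1/|V|$ has polynomial growth and each of its moments is bounded by an absolute constant. Let $U=V/|V|^2$ and $TF=\operatorname{div}_\gamma(FU)$. For $\phi\in C_c^\infty(-a/2,\infty)$, repeated integration by parts gives
$$\mathbb E\phi^{(j)}(W)=(-1)^j\,\mathbb E[\phi(W)\,T^j1].$$
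Consider the algebra generated by $|V|^{-2}$, $\mathcal LW$, $V^\top H^iV$ and $v_0^\top H^iV$, for $i\ge0$. It contains
$$\operatorname{div}_\gamma U=\mathcal LW/|V|^2-2V^\top HV/|V|^4 .$$
It is closed under $U\cdot\nabla$, because $\nabla V=H$ and $\nabla\mathcal LW=v_0-2V$. So $T^j1$ is a fixed polynomial in the generators, independent of $n$ and $W$. By (G1) and Hölder's inequality, $|\mathbb E\phi^{(j)}(W)|\le C\|\phi\|_\infty$ for $j\le4$.

Thus the law of $W$ and its first four distributional derivatives are measures of total variation at most $C$ on the half-line. An integrable function on a half-line is bounded by its total variation, so $g,g',g'',g'''$ are bounded by $C$. Part (b) gives $g(0)\ge c$. ∎

**Proof of Lemma III.1.** Abbreviate $t=K'(\theta)$, $D=D(\nu_\theta)$ and $s=s(\nu_\theta)$. Let $W=(Z-t)/\sqrt{K''(\theta)}$, which has mean $0$ and variance $1$ under $\nu_\theta$. Then $\theta(Z-t)=sW$ and
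$$d\gamma=e^{-D}e^{-sW}d\nu_\theta,\qquad\mathbb P(Z>t)=e^{-D}\,\mathbb E_{\nu_\theta}[e^{-sW};W>0].\tag{A.2}$$
Lemma A.1(b), with $y=0$ and $h=a/(1+s)$, bounds the last expectation below by $c/(1+s)$.

For $s\le1$, the expectation is at most $2/(1+s)$. For $s>1$, (2.2) shows that the Hessian of $W$ in $\zeta$ is $(\Sigma_\theta-\mathrm{Id})/s\succeq-\mathrm{Id}/s$. Lemma A.1(c) with $h=1/s$ then bounds the expectation by $\sum_{j\ge0}e^{-j}C/s$. ∎

**Proof of Lemma III.2.** By appending an independent standard coordinate, we may assume $n\ge2$. Write $\ell'=\ell_{\nu'}$, $s=s(\nu)$ and $s'=s(\nu')$. Let
$$\Delta=\mathbb E_\nu\ell'-D(\nu')\ge0,\qquad d=\mathbb E_\nu\log(d\nu/d\nu').$$
Then $D(\nu)=D(\nu')+\Delta+d$, so it suffices to prove
$$1+s'\le Ce^{\Delta+d}(1+s).\tag{A.3}$$

*Step 1: coordinates.* Choose affine coordinates $y$ in which $\nu'$ is standard and $\nu=N(m,\operatorname{diag}(\sigma_i^2))$, with $\sigma_1\le\sigma_2\le\cdots$. Put $\rho_i=\min(\sigma_i,1)$, $\rho=\rho_1\rho_2$ and $\psi(\sigma)=\frac12(\sigma^2-1-\log\sigma^2)$. Define
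$$u=2+d+\log\rho=1+\tfrac12|m|^2+\sum_{i\le2}\big(\psi(\sigma_i)+\log\rho_i+\tfrac12\big)+\sum_{i\ge3}\psi(\sigma_i).$$
Every summand on the right is nonnegative. We have $\psi(\sigma)\ge c\min\{|\sigma^2-1|,|\sigma^2-1|^2\}$. The $i$th summand is at least $\psi(\sigma_i)$ unless $i\le2$ and $\sigma_i<1$, in which case $|\sigma_i^2-1|\le1$. Therefore
$$u\ge1,\qquad|m|^2\le2u,\qquad\Big(\sum_i(\sigma_i^2-1)^2\Big)^{1/2}\le Cu .\tag{A.4}$$
Under $\nu$, the variance of $\log(d\nu/d\nu')$ is $\frac12\sum_i(\sigma_i^2-1)^2+\sum_i\sigma_i^2m_i^2\le Cu^2$. Taking $\nu'=\gamma$ in this bound, we record for later use that
$$s(\nu)\le C(1+D(\nu)).\tag{A.5}$$
Since $\ell'=\ell_\nu-\log(d\nu/d\nu')$, the standard deviation $v$ of $\ell'$ under $\nu$ satisfies
$$v\le s+Cu\le Cu(1+s).$$

*Step 2: all coefficients but one.* Write $\ell'=\frac12y^\top Ay+b_0^\top y+\text{const}$, with $A$ symmetric, and let $w=Am+b_0$. Then
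$$s'^2=\tfrac12\|A\|_F^2+|b_0|^2,\qquad v^2=\tfrac12\sum_{i,j}\sigma_i^2\sigma_j^2A_{ij}^2+\sum_i\sigma_i^2w_i^2 .$$
Let $A^\circ$ be $A$ with its $(1,1)$ entry set to zero. We have $\sigma_i\sigma_j\ge\rho$ for $(i,j)\ne(1,1)$, and $\sigma_i\ge\rho$ for all $i$. Hence
$$\|A^\circ\|_F+|w|\le Cv/\rho .$$

*Step 3: the remaining coefficient.* If $\sigma_1\ge1/2$, then $|A_{11}|\le Cv$. Otherwise we use
$$\Delta=\mathbb E_\nu\ell'-\mathbb E_{\nu'}\ell'=\tfrac12\sum_iA_{ii}(\sigma_i^2-1)-\tfrac12m^\top Am+w^\top m .$$
The coefficient of $A_{11}$ here is $-\frac12(1-\sigma_1^2+m_1^2)\le-3/8$. By (A.4) and Step 2, the other terms are at most $Cuv/\rho$ in absolute value. In both cases,
$$\|A\|_F\le C(\Delta+uv/\rho).$$
Since $|b_0|\le|w|+\|A\|_F|m|$, it follows that
$$1+s'\le C(1+\Delta)(1+s)\,u^{5/2}/\rho .$$
Finally, $1+\Delta\le e^\Delta$ and $u^{5/2}/\rho\le Ce^u/\rho=Ce^{2+d}$. This proves (A.3). ∎

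**Proof of Theorem III.1.** If $Z\le0$ everywhere, the risk is $0$ and $\mathcal I^*=\infty$. If $\mathbb EZ>0$, then $\mathcal I^*=0$ and the risk is at least $a^2$ by Lemma A.1(a).

In the remaining case, $K'(\theta)=0$ for some $\theta\in[0,\theta_{\max})$. All larger tilts give $Z$ a positive mean, so $\mathcal I^*\le\mathcal I(\nu_\theta)$ by continuity. Conversely, if $\mathbb E_\nu Z>0$, then
$$\mathbb E_\nu\ell_{\nu_\theta}=\theta\,\mathbb E_\nu Z-K(\theta)\ge-K(\theta)=D(\nu_\theta).$$
Lemma III.2 gives $\mathcal I(\nu_\theta)\le\mathcal I^*+C$, and Lemma III.1 completes the proof. ∎

**Lemma A.2.** *For $b\ge2$ and nonconstant $Z$, a tilt with $b-1\le\mathcal I(\nu_\theta)<b$ can be found in time polynomial in $n$ and $b$.*

*Proof.* Scale $Z$ so that $\operatorname{Var}Z=2\|Q\|_F^2+4|\beta|^2=1$. If $\lambda_i$ are the eigenvalues of $Q$ and $\beta_i$ the corresponding coordinates of $\beta$, then
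$$K''(\theta)=\sum_i\Big(\frac{2\lambda_i^2}{(1-2\theta\lambda_i)^2}+\frac{4\beta_i^2}{(1-2\theta\lambda_i)^3}\Big).\tag{A.6}$$
This gives $\mathcal I(\nu_{1/10})<1$.

Let $\omega=e^{-b}/(2\sqrt n)$ and $\bar\theta=e^{2b+1}/\omega$. We claim that $\bar\theta\ge\theta_{\max}$ or $D(\nu_{\bar\theta})\ge b$. Suppose $\bar\theta<\theta_{\max}$, so that all $\lambda_i<\omega$.

- If some $\lambda_i\le-\omega$, then $\Sigma_{\bar\theta}$ has an eigenvalue below $e^{-2b-1}$, and $D(\nu_{\bar\theta})\ge b$.
- Otherwise $\|Q\|<\omega$ and $|\beta|^2\ge1/8$. At $\theta=e^b$ we then have $\Sigma_\theta\succeq\mathrm{Id}/2$, so $D\ge e^{2b}/16\ge b$. Since $D$ increases with $\theta$, the claim follows.

By (2.4) and (G1), $dD/d\log\theta=s^2$ and $|ds/d\log\theta|\le s+Cs^2$. With (A.5), this gives $|d\mathcal I/d\log\theta|\le Cb^2$ as long as $\mathcal I\le b$. Also $\mathcal I\to\infty$ as $\theta\uparrow\theta_{\max}$ when $\theta_{\max}$ is finite.

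Bisect on $\log\theta$ between $1/10$ and $\bar\theta$. Keep a lower endpoint with $\mathcal I<b-1$, and an upper endpoint that is outside the domain or has $\mathcal I\ge b$. Such endpoints are at least $c/b^2$ apart, while the initial length is $O(b+\log n)$. So the target window is reached in $O(\log(b+\log n))$ steps, each of which needs one matrix factorization. ∎

**Proof of Theorem III.2.** Each set in the intersection (3.1) is convex. By Theorem III.1, points of $\mathcal R_p$ have risk at most $C_1e^{-b}\le p$, and points outside it have risk above $c_1e^{-b}=p/\kappa$.

Given a trial point $x$ with $Z_x$ nonconstant, compute $\theta$ as in Lemma A.2. If $K'(\theta)\le0$, then Lemma III.1 gives
$$\mathbb P(Z_x>0)\le\mathbb P(Z_x>K'(\theta))\le C_1e^{1-b}=p,$$
and we accept $x$. Otherwise the convex function $x'\mapsto\mathbb E_{\nu_\theta}Z_{x'}$ is positive at $x$ and nonpositive on $\mathcal R_p$, so its subgradient gives a cut. For constant $Z_x$, the same test is run with the scenario $\gamma$.

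Run the ellipsoid method with these cuts and the oracle for $\mathcal X$. Whenever the center is accepted by all tests, it is feasible for (2.1). We then record it and cut with the objective.

The convex set $\mathcal K=\mathcal X\cap\bigcap_j\mathcal R^j_{p_j}$ contains every point feasible for the targets $p_j/\kappa$, including a ball $B$ of radius $r$. Fix $x^*\in\mathcal K$ and $\varepsilon\in(0,1)$. After $O(k^2\log(R/(r\varepsilon)))$ steps, the ellipsoid has smaller volume than $(1-\varepsilon)x^*+\varepsilon B\subseteq\mathcal K$. Some point of this set has then been removed, necessarily by an objective cut. The best recorded cost is thus at most $f^\top x^*+2\varepsilon R|f|$. Choose $\varepsilon$ so that $2\varepsilon R|f|\le\eta$. ∎

**Proof of Proposition IV.1.** (a) Let $\varepsilon<a^2$ be a small absolute constant, and choose $t$ with $\mathbb P(Z>t)=\varepsilon\alpha$. By Lemma A.1(a), $t=K'(\theta)$ for some $\theta>0$. By Lemma III.1, $\mathcal I(\nu_\theta)\ge\log(c/\varepsilon)$. The formulas for $D$ and $s$ show that $s\le1/2$ implies $\mathcal I\le C$. So $s>1/2$ once $\varepsilon$ is small.

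The summation in the proof of Lemma III.1 also gives
$$\mathbb E(Z-t)_+=\theta^{-1}e^{-D}\,\mathbb E_{\nu_\theta}[sWe^{-sW};W>0]\le Ce^{-\mathcal I(\nu_\theta)}/\theta\le C\varepsilon\alpha/\theta .$$
By (4.1), $\mathrm{CVaR}_\alpha(Z)\le t+C\varepsilon/\theta\le t+a/(4\theta)$ for small $\varepsilon$. Applying (A.2) and Lemma A.1(b) to the event $a/4<sW<a/2$, we get
$$\mathbb P\big(Z>t+a/(4\theta)\big)\ge ce^{-D}/s\ge c\varepsilon\alpha .$$
This proves the inequality. In particular, a design with risk below $c\varepsilon\alpha$ belongs to $\mathcal C_\alpha$.

(b) Constant forms are trivial, so let $Z$ be nonconstant. After diagonalization, $Z$ is a constant plus a sum of independent terms, each real normal or a real multiple of $|\xi_j+\mu_j|^2$. The latter has density proportional to $e^{-y}I_0(2|\mu_j|\sqrt y)$ on $y>0$. This density is log-concave, by the product formula $I_0(w)=\prod_i(1+w^2/j_i^2)$, where $j_i$ are the positive zeros of the Bessel function $J_0$.

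Convolution and restriction to a half-line preserve log-concavity. A log-concave variable exceeds its mean with probability between $1/e$ and $1-1/e$ (Grünbaum's inequality, see [25]). Therefore
$$\alpha/e\le\mathbb P(Z>\mathrm{CVaR}_\alpha(Z))\le(1-1/e)\alpha=p .$$
The upper bound gives safety. If $\mathrm{CVaR}_\alpha(Z)>0$, the lower bound gives risk strictly above $\alpha/e=p/(e-1)$, because the support of $Z$ is an interval with $\mathrm{CVaR}_\alpha(Z)$ in its interior. ∎

**Proof of Lemma IV.1.** Choose $t=K'(\theta)$ with $\mathbb P(Z>t)=\alpha$. By (A.6), $K''$ is nondecreasing, so (2.4) gives $D\le s^2/2$. Lemma III.1 then yields $s^2\ge c\log(1/\alpha)$.

Let $Y$ have the law of $\theta(Z-t)$ given $Z>t$. By (A.2), its density is proportional to $e^{-y}g(y/s)$ on $y>0$, with $g$ as in Lemma A.1(d). Put $\mu=g'(0)/g(0)$, so that $|\mu|\le C$. Taylor's formula gives, for $s\ge2|\mu|$ and all $y>0$,
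$$e^{-y}\,g(y/s)/g(0)=e^{-(1-\mu/s)y}+O\big(s^{-2}y^2e^{-y/2}\big).$$
So the law of $Y$ is within $O(s^{-2})$ of the exponential law with rate $1-\mu/s$, both in total variation and in mean. An exponential variable exceeds its mean with probability $1/e$, whatever its rate. Hence
$$\mathbb P(Y>\mathbb EY-\varepsilon)=1/e+O(s^{-2}+\varepsilon)\qquad(0\le\varepsilon\le1/2).\tag{A.7}$$
Since $\mathrm{CVaR}_\alpha(Z)=t+\mathbb EY/\theta$, the case $\varepsilon=0$ is the claim. ∎

**Proof of Theorem IV.1.** Let $\delta=1/\log(1/\alpha)$. Lemma IV.1 gives
$$\mathcal F_{(1/e-C\delta)\alpha}\subseteq\mathcal C_\alpha\subseteq\mathcal F_{(1/e+C\delta)\alpha}.\tag{A.8}$$
For large $C_2$ and small $p_0$, this is the first assertion.

For the algorithm, it suffices to build a test that either certifies risk at most $(1/e+C\delta)\alpha$, or returns a cut valid for $\mathcal C_{(1-4\delta)\alpha}$. The ellipsoid argument above and (A.8) then apply. Constant forms are handled as before, so let $Z=Z_x$ be nonconstant.

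*Step 1: locating the level.* The function $S(\theta)=\mathbb P(Z>K'(\theta))$ is decreasing. By Lemmas A.2 and III.1, we can find $\theta_-<\theta_+$ with
$$C\alpha\ge S(\theta_-)>\alpha>S(\theta_+)\ge c\alpha .$$
Between these values, $s\le C/\delta$ by (A.5). Moreover,
$$|d\log S/d\log\theta|=s\,g(0)e^{-D}/S\le C/\delta^2 .$$
Under $\nu_\theta$, the weight $w=e^{-\ell_{\nu_\theta}}\mathbf 1\{Z>K'(\theta)\}$ has mean $S$ and is bounded by $e^{-D}\le CS/\delta$. So polynomially many samples estimate $S$ to relative accuracy $\delta/10$. Bisection with these estimates finds $\theta$ with $|S(\theta)/\alpha-1|\le\delta$.

*Step 2: the test.* Let $t=K'(\theta)$ and $\nu=\gamma(\cdot\mid Z>t)$, and let $\|\cdot\|$ be the norm of $L^2(\nu_\theta)$. Then $d\nu/d\nu_\theta=w/S\le C/\delta$. Draw independent samples $\xi_1,\dots,\xi_N$ from $\nu_\theta$, and define
$$\Lambda(Z')=\frac1{NS}\sum_iw(\xi_i)Z'(\xi_i)$$
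for quadratic polynomials $Z'$. Its sign can be computed without knowing $S$. Expanding in an orthonormal basis of the quadratic polynomials gives
$$\mathbb E\sup_{\|Z'\|\le1}|\Lambda(Z')-\mathbb E_\nu Z'|^2\le\frac{Cn^2}{\delta^2N}.$$
For polynomial $N$, the supremum is thus at most $\delta^4$, except with any prescribed inverse polynomial probability. We accept $x$ if $\Lambda(Z)\le0$. Otherwise we cut with the convex function $x'\mapsto\Lambda(Z_{x'})$.

*Step 3: the cut is valid.* Suppose $\mathrm{CVaR}_{(1-4\delta)\alpha}(Z')\le0$. The probability measure proportional to $(1+\delta\operatorname{sgn}Z')\nu$ has density with respect to $\gamma$ at most
$$\frac{1+\delta}{(1-\delta)^2\alpha}\le\frac1{(1-4\delta)\alpha}.$$
By (4.1), $\mathbb E_\nu Z'\le-\delta\,\mathbb E_\nu|Z'|$. By (G4) and $d\nu/d\nu_\theta\le C/\delta$, we have $\mathbb E_\nu|Z'|\ge c\delta^2\|Z'\|$. Hence $\Lambda(Z')\le(\delta^4-c\delta^3)\|Z'\|\le0$ for small $p_0$.

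*Step 4: accepted points are safe.* Let $Y$ be as in the proof of Lemma IV.1, so that $1/2\le\mathbb EY\le2$. If $\Lambda(Z)\le0$, then
$$t+\mathbb EY/\theta=\mathbb E_\nu Z\le\delta^4\|Z\|\le\delta^4(|t|+s/\theta).$$
As $s\le C/\delta$, this forces $t<0$ and $-\theta t\ge\mathbb EY-C\delta^3$. By (A.7), the risk $S\,\mathbb P(Y>-\theta t)$ is at most $(1/e+C\delta)\alpha$.

A union bound over the polynomially many estimates gives the stated success probability. ∎

**Proof of Proposition V.1.** Let $\lambda=1/10$ and $q=(1-2\lambda)^{-1}=5/4$. For large $r$, put $v=r(\xi_1-r)$ and
$$Z_x=v+\lambda(\xi_2+xv)^2+2\lambda x\xi_2=(1-2\lambda x^2)v-\lambda x^2+\lambda\big(\xi_2+x(1+v)\big)^2 .$$
The first expression shows that $Z_x$ is convex in $x$ and in $\xi$.

Let $\varphi$ be the standard normal density. The density of $v$ is $\varphi(r)\rho(v)/r$, where $\rho(v)=e^{-v-v^2/(2r^2)}$. Set
$$\lambda_x=\frac{\lambda}{1-2\lambda x^2},\qquad v_x(y)=\lambda_x(x^2-y^2),\qquad\Psi(y,\mu)=\mathbb P(|\xi_2+\mu|>y).$$
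Conditioning on $v$ in the second expression shows that the risk is $\varphi(r)R(x)/r$, where
$$R(x)=\int_{v_x(0)}^\infty\rho(v)\,dv+2\lambda_x\int_0^\infty\rho(v_x(y))\,\Psi\big(y,x(1+v_x(y))\big)\,y\,dy .$$
The function $R$ is even.

Suppose $|x|\le1/r$, and write $v=v_x(y)$ and $\mu=x(1+v)$. For large $r$ we have $-v\le y^2/8$. Since $|\mu|\le1+|v|/r$, we also have
$$v^2/r^2+(y-|\mu|)_+^2\ge(y-1)_+^2/2 .$$
So the second integrand and its first four $x$-derivatives are bounded by a polynomial in $y$ times $\exp(y^2/8-(y-1)_+^2/4)$, uniformly in $r$. It follows that
$$R(\pm1/r)=R(0)+R''(0)/(2r^2)+O(r^{-4}).$$
By dominated convergence, the limits of $R(0)$ and $R''(0)$ as $r\to\infty$ can be computed with $\rho(v)=e^{-v}$.

We have $\Psi(y,\mu)=\Psi(y,0)+\mu^2y\varphi(y)+O(\mu^4)$. The term $\Psi(y,0)$, together with the first integral, contributes $e^{-\lambda_xx^2}(1-2\lambda_x)^{-1/2}$. The next term contributes $x^2\lambda\,\mathbb E[\xi_2^2(1-\lambda\xi_2^2)^2e^{\lambda\xi_2^2}]$ at order $x^2$. Hence $R(0)\to\sqrt q$ and
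$$\frac{R''(0)}{2R(0)}\to-\lambda+2\lambda^2q+\lambda(q-6\lambda q^2+15\lambda^2q^3)=\lambda^2q\,(4-6q+15\lambda q^2)<0 .$$
So for large $r$, the risk at $\pm1/r$ is at most $1-2c/r^2$ times the risk at $0$, for a fixed $c>0$.

By continuity, choose $r$ so that the risk at $0$ equals $p(1+c/r^2)$. Then $r^2\le C\log(1/p)$, and both points $\pm1/r$ have risk at most $p(1-c/r^2)$. A convex region with loss at most $1+c/r^2$ would contain both, and therefore also their unsafe midpoint. ∎

**Proof of Proposition V.2.** For $0<\delta\le1$, consider $Z=1+w^\top\xi'-\xi_0^2/\delta^2$, where $(\xi_0,\xi')$ is standard Gaussian. Its risk is a function $R(\sigma)$ of $\sigma=|w|$.

Let $f_\delta(u)=\delta(2\pi u)^{-1/2}e^{-\delta^2u/2}$, $u>0$, be the density of $\xi_0^2/\delta^2$, and let $\varphi_\sigma$ be the $N(0,\sigma^2)$ density. The heat equation gives
$$R'(\sigma)=\sigma\,(f_\delta*\varphi_\sigma)'(1).$$
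The functions $f_\delta/\delta$ are dominated by $u^{-1/2}$, and their derivatives near $1$ are bounded uniformly in $\delta$. Hence, uniformly in $\delta$ as $\sigma\to0$,
$$\delta^{-1}(f_\delta*\varphi_\sigma)'(1)\to-\frac{(1+\delta^2)e^{-\delta^2/2}}{2\sqrt{2\pi}}\le-0.19 .$$
So there is an absolute $\sigma_0>0$ with $R'(\sigma)\le-\delta\sigma/10$ on $(0,\sigma_0]$. We take it small enough that $R(\sigma_0)>1/2$ when $\delta=1$.

Put $\sigma_1=0.98\,\sigma_0$. Since $R(\sigma_1)\le R(0)\le\delta$, we get $R(\sigma_0)\le(1-2c)R(\sigma_1)$ for a fixed $c>0$. By continuity in $\delta$, choose a rational $\delta$, depending only on $p$, with $p<R(\sigma_1)<p/(1-c)$. Setting $\kappa_0=(1-c)/(1-2c)$, we obtain
$$R(\sigma)>p\quad\text{for }\sigma\le\sigma_1,\qquad R(\sigma_0)<p/\kappa_0 .\tag{A.9}$$
Taking $w=x\in\mathbb R$ and the points $\pm\sigma_0$ and $0$ proves the statement about convex regions.

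By Håstad's $16/17$ inapproximability bound [26], given a multigraph on $k$ vertices and an integer $N$, it is NP-hard to distinguish a maximum cut of size at least $N$ from one of size at most $0.95N$. Choose a rational $\omega$ with $\sigma_0^2\le4\omega^2N\le1.01\sigma_0^2$. Let $w(x)$ have one coordinate $\omega(x_i-x_j)$ for each edge $ij$.

By convexity, the maximum of $|w(x)|^2$ over $[-1,1]^k$ is attained at a vertex, so it equals $4\omega^2$ times the maximum cut. In the first case, scaling a maximizer gives a point with $|w(x)|=\sigma_0$. In the second case, $|w(x)|^2\le0.9595\,\sigma_0^2<\sigma_1^2$ on the whole cube. Now (A.9) completes the reduction. ∎
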